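\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RC}{\mathsf{RC}}
\newcommand{\FRC}{\mathsf{FRC}}
\newcommand{\WRC}{\mathsf{WRC}}
\newcommand{\pcf}{p_{\mathrm c}^{\mathrm{free}}}
\newcommand{\puw}{p_{\mathrm u}^{\mathrm{wired}}}
\newcommand{\bde}{\partial_E}
\newcommand{\ee}{\mathrm{e}}

\title{Isoperimetric constants and random-cluster critical values
of regular tessellations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"aggstr\"om, Jonasson and Lyons computed the edge-isoperimetric constants of
the regular hyperbolic tessellations and deduced that, for $q$ above an explicit
threshold, the random-cluster model on these graphs satisfies $\pcf(q)>\puw(q)$.
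We give a short, self-contained proof of both statements, with the same
constants. The isoperimetric formula comes from a single product identity,
combined with Euler's formula. Neither transitivity nor the theory of
invariant percolation is needed. The same argument recovers Oh's sharp
isoperimetric bounds for tessellations that are not regular.
\end{abstract}

\section{Introduction}\label{sect:intro}

The random-cluster model of Fortuin and Kasteleyn \cite{FK} has a free and a
wired version on every infinite graph, and on nonamenable graphs the two can be
far apart. H\"aggstr\"om, Jonasson and Lyons \cite{HJL} showed that on a regular
tessellation of the hyperbolic plane, with $q$ large, there is a whole interval
of $p$ in which the free measure has only finite clusters while the wired measure
already has a unique infinite one. This is the result that they rank first in
their paper, and it is the one we reprove here. For a planar graph $G$ of degree
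$d$ whose dual $G^\dagger$ has degree $d^\dagger$, it has two parts:
\begin{itemize}
\item The {\bf isoperimetric constant} of $G$ equals
\[
(d-2)\sqrt{1-\frac{4}{(d-2)(d^\dagger-2)}}
\]
(Theorem \ref{thm:iso}).
\item If $G$ is nonamenable, the {\bf critical values are separated}: we have
$\pcf(q)>\puw(q)$ as soon as $\log q$ exceeds an explicit function of $d$ and
$d^\dagger$ (Theorem \ref{thm:sep}; see Remark \ref{rmk:log} for a misprint in
the original statement).
\end{itemize}

The isoperimetric formula was found independently by Higuchi and Shirai \cite{HS}
and is presented in \cite[Chapter 6]{LP}. It also follows from Oh's comparison
theorems \cite{Oh}, which rest on combinatorial Gauss--Bonnet formulas, and from
the description of optimal shapes by D'Achille, Jacquier and Ruszel \cite{DJR}.
The shortest earlier proof that we know, and the closest to ours, is the original
one. For the separation of the critical values we know of no proof other than
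that in \cite{HJL}. We simplify that proof in two places.

First, \cite{HJL} obtains from Euler's formula an exact relation between a
constant of $G$ and a constant of $G^\dagger$, and then solves two simultaneous
equations. One half of the relation involves all finite sets and the other only
large ones. To match them, the authors prove that $G$ is transitive, by building
a surface of constant curvature, and then apply a theorem of Benjamini, Lyons,
Peres and Schramm \cite{BLPS} on transitive graphs. Finding sets that approach the
infimum takes a further recursive estimate, due to Peres. We observe that the
two halves need not be matched. Divide each boundary-to-volume ratio by the
degree minus $2$, and pool the subsets of $G$ with those of $G^\dagger$. Each half
then becomes an inequality in a \emph{single} unknown, and each gives the sharp
bound by itself. This removes all of the steps just listed other than Euler's
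formula, and it exhibits the optimizing sets at once. Since no symmetry is
used, the same few lines answer \cite[Question 6.21]{LP}, which was first settled
by a much longer argument in \cite{Oh}.

Second, \cite{HJL} obtains the unique infinite wired cluster from the work of
Benjamini and Schramm \cite{BS} on the possible numbers of infinite primal and
dual clusters, which relies on unimodularity and mass transport. We write the
Peierls estimate as an exponential moment bound. A parity argument and the
Borel--Cantelli lemma can then take the place of that theory.

Several ingredients are retained from earlier work. The two applications of
Euler's formula are essentially those of \cite[Theorem 4.4]{HJL}. Our sets $K_n$
are those of Peres \cite[Proposition 4.6]{HJL} without the filling of holes;
such sets also appear in \cite{DJR,Oh}. Lemma \ref{lem:moment} merges the
edge-closing estimate of \cite{HJL}, which follows \cite{J,JS}, with Kesten's
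method of counting clusters \cite{Kes}, also used in \cite{HJL}.
Lemmas \ref{lem:dual} and \ref{lem:parity} are standard planar duality.
All of these are proved below. Apart from elementary plane topology, we assume
only the construction of the free and wired measures.

Section \ref{sect:background} fixes notation. The isoperimetric constant is
computed in Section \ref{sect:iso}, and the critical values are treated in
Section \ref{sect:sep}.

\section{Background}\label{sect:background}

\subsection{Planar graphs}

Throughout, $G=(V,E)$ is a {\bf planar regular graph with regular dual}
$G^\dagger=(V^\dagger,E^\dagger)$, in the sense of \cite{HJL}. Thus both graphs
are infinite and connected, with finite degrees $d,d^\dagger\ge3$. Their faces
are bounded, and every bounded region of the plane meets only finitely many of
their vertices and edges. We identify the vertices of each graph with the faces
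of the other, and write $e^\dagger$ for the edge that crosses $e$.

For a set $K$ of vertices in either graph, $E(K)$, $E^*(K)$ and $\bde K$ denote
the sets of edges with both endpoints, at least one endpoint, and exactly one
endpoint in $K$, respectively. We call $K$ connected if the graph
$G(K):=(K,E(K))$ is connected. The {\bf isoperimetric constant} of $G$ is
\[
\iota_E(G):=\inf\bigl\{|\bde K|/|K| \,;\; K\subset V
\text{ finite and nonempty}\bigr\},
\]
and $G$ is {\bf nonamenable} if $\iota_E(G)>0$. A {\bf hole} of a finite set $K$
is a finite component of its complement. There are finitely many holes, since
each is adjacent to $K$. Adding them to $K$ gives a finite set without holes and
creates no new boundary edges.

We use Euler's formula for finite plane graphs in the form
\[
\#\text{edges}=\#\text{vertices}+\#\text{bounded faces}-\#\text{components}.
\]

\subsection{The random-cluster model}

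Let $q\ge1$ and $0<p<1$, and put $h=h(p):=p/(1-p)$. A configuration $\xi$ is a
set of edges, called open; its components, isolated vertices included, are
called clusters. On a finite graph $\Lambda$, the {\bf random-cluster measure}
$\RC^\Lambda_{p,q}$ gives $\xi$ probability proportional to
$h^{|\xi|}q^{\|\xi\|}$, where $\|\xi\|$ is the number of clusters.

Take finite sets $V_i$ increasing to $V$. The {\bf free} measure $\FRC_{p,q}$ is
the weak limit of $\RC^{G(V_i)}_{p,q}$. The {\bf wired} measure $\WRC_{p,q}$ is the
weak limit of the measures $\WRC^i_{p,q}$ under which all edges outside $E(V_i)$
are open and $\xi$ has probability proportional to
$h^{|\xi\cap E(V_i)|}q^{k(\xi)}$, where $k(\xi)$ counts the clusters contained in
$V_i$. Both limits exist and do not depend on the sets $V_i$; see \cite{GHM}. We
choose the $V_i$ without holes, so that $k(\xi)$ is the number of finite clusters.

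The critical value $\pcf(q)$ is the threshold in $p$ above which $\FRC_{p,q}$ has
an infinite cluster a.s., and $\puw(q)$ is the threshold above which $\WRC_{p,q}$
has exactly one infinite cluster a.s.

\subsection{Dual configurations}

The configuration {\bf dual} to $\xi$ is
$\xi^\dagger:=\{e^\dagger \,;\; e\notin\xi\}$. Define $p^\dagger$ by
$h(p^\dagger)=q/h(p)$, and let $\Lambda_i$ be the finite subgraph of $G^\dagger$
formed by the edges dual to $E(V_i)$.

\begin{lem}\label{lem:dual}
If $\xi$ has law $\WRC^i_{p,q}$, then $\xi^\dagger$ has law
$\RC^{\Lambda_i}_{p^\dagger,q}$.
\end{lem}

\begin{proof}
Two vertices of $G$ are in the same cluster of $\xi$ exactly when they lie in the
same face of the plane graph $(V(\Lambda_i),\xi^\dagger)$, and the finite clusters
correspond to the bounded faces. By Euler's formula,
$k(\xi)=|\xi^\dagger|+\|\xi^\dagger\|-|V(\Lambda_i)|$. The weight of $\xi$ is
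therefore a constant multiple of $(q/h)^{|\xi^\dagger|}q^{\|\xi^\dagger\|}$.
\end{proof}

\section{Isoperimetric constants}\label{sect:iso}

Fix $o\in V$. Put $K_0:=\{o\}$ and, regarding $K_n$ as a set of faces of the other
graph, let $K_{n+1}$ be the set of vertices on those faces. Thus $K_n$ lies in $V$
for even $n$ and in $V^\dagger$ for odd $n$. Since $K_{n+2}$ contains $K_n$ and all
its neighbors, $|K_n|\to\infty$.

\begin{thm}\label{thm:iso}
For every planar regular graph $G$ with regular dual, the sets $K_n$ are connected
and
\[
\iota_E(G)=\lim_{n\to\infty}\frac{|\bde K_{2n}|}{|K_{2n}|}
=(d-2)\sqrt{1-\frac{4}{(d-2)(d^\dagger-2)}}\,.
\]
\end{thm}

In particular, the infimum is unchanged if it is restricted to connected sets
above any given size, which is the formulation in \cite[Theorem 4.1]{HJL}.

\begin{proof}
For finite nonempty $K\subset V$ and $L\subset V^\dagger$, put
\[
\sigma(K):=\frac{|\bde K|}{(d-2)|K|}\,,\qquad
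\sigma(L):=\frac{|\bde L|}{(d^\dagger-2)|L|}\,,\qquad
\kappa:=\frac{4}{(d-2)(d^\dagger-2)}\,.
\]
Summing degrees gives $2|E(K)|=d|K|-|\bde K|$ and
$2|E^*(L)|=d^\dagger|L|+|\bde L|$, that is,
\begin{equation}\label{eq:deg}
1-\sigma(K)=\frac{2\,(|E(K)|-|K|)}{(d-2)|K|}\,,\qquad
1+\sigma(L)=\frac{2\,(|E^*(L)|-|L|)}{(d^\dagger-2)|L|}\,.
\end{equation}
Hence
\begin{equation}\label{eq:key}
\bigl(1-\sigma(K)\bigr)\bigl(1+\sigma(L)\bigr)
=\kappa\cdot\frac{|E(K)|-|K|}{|L|}\cdot\frac{|E^*(L)|-|L|}{|K|}\,.
\end{equation}
As $\kappa$ is symmetric in $d$ and $d^\dagger$, this identity and the arguments
below also hold with $G$ and $G^\dagger$ interchanged.

\smallskip
\emph{Lower bound.} Let $\sigma_*$ be the infimum of $\sigma$ over the finite
nonempty vertex sets of \emph{both} graphs. Filling holes does not increase
$\sigma$, so consider a set $K$ without holes, say $K\subset V$. A bounded face of
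$G(K)$ contains no vertex of $G$, since such a vertex would be in a hole. It
therefore contains no edge either, and is a face of $G$. Let
$L\subset V^\dagger$ be the set of these faces. The edges around them belong to
$E(K)$, so with Euler's formula we get
\[
|E^*(L)|\le|E(K)|\le|K|+|L|.
\]
If $L\ne\emptyset$, both fractions in \eqref{eq:key} are at most $1$ and the second
is positive, whence
\[
1-\sigma(K)\le\frac{\kappa}{1+\sigma(L)}\le\frac{\kappa}{1+\sigma_*}\,.
\]
If $L=\emptyset$, then $1-\sigma(K)\le0$ by \eqref{eq:deg}, and the final bound
still holds. Letting $\sigma(K)$ approach $\sigma_*$ gives
$1-\sigma_*^2\le\kappa$.

\smallskip
\emph{Upper bound.} Let $\sigma^*:=\limsup_n\sigma(K_n)$, which is finite because
$\sigma\le3$. Write $L:=K_n$ and $K:=K_{n+1}$, and suppose inductively that $L$ is
connected. The boundaries of the faces in $L$ form a connected graph with vertex
set $K$, with $|E^*(L)|$ edges, and with at least $|L|$ bounded faces. So $K$ is
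connected, and Euler's formula gives
\[
|E(K)|\ge|E^*(L)|\ge|K|+|L|-1.
\]
The two fractions in \eqref{eq:key} are now at least $1-1/|L|$ and $1-1/|K|$,
whence
\[
1-\sigma(K_{n+1})\ge\frac{\kappa-o(1)}{1+\sigma(K_n)}\,.
\]
Taking the lower limit gives $1-(\sigma^*)^2\ge\kappa$.

\smallskip
Altogether, $1-\kappa\le\sigma_*^2\le(\sigma^*)^2\le1-\kappa$. Thus
$\sigma(K_n)\to\sigma_*=\sqrt{1-\kappa}$, and the theorem follows.
\end{proof}

\begin{rmk}\label{rmk:Oh}
Drop regularity, but keep the definitions of $\sigma$ and $\kappa$ for given
$d,d^\dagger\ge3$ with $\kappa\le1$. If all degrees in $G$ and $G^\dagger$ are at
least $d$ and $d^\dagger$, respectively, then both equalities in \eqref{eq:deg}
become ``$\le$''. This is all that the lower bound needs, so
$\iota_E(G)\ge(d-2)\sqrt{1-\kappa}$. If the degrees are at most $d$ and
$d^\dagger$, then both become ``$\ge$'', and the upper bound gives
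$\iota_E(G)\le(d-2)\sqrt{1-\kappa}$. These are the two inequalities asked for in
\cite[Question 6.21]{LP} and proved by Oh \cite{Oh}.
\end{rmk}

\section{The critical values}\label{sect:sep}

Write $\ee$ for the base of the natural logarithm, and set
\[
\beta:=\frac{2}{d-\iota_E(G)}\,,\qquad
\beta^\dagger:=\frac{2}{d^\dagger-\iota_E(G^\dagger)}\,.
\]
Since $2|E(K)|=d|K|-|\bde K|$, every finite $K\subset V$ satisfies
\begin{equation}\label{eq:beta}
|K|\ge\beta\,|E(K)|.
\end{equation}

We begin with the free measure.

\begin{prop}\label{prop:free}
If $h(p)<q^\beta/\bigl(\ee(d-1)\bigr)$, then $\FRC_{p,q}$-a.s.\ all clusters are
finite.
\end{prop}

This follows from a moment bound in finite volume. Let $N_x$ be the number of
open edges in the cluster of the vertex $x$.

\begin{lem}\label{lem:moment}
Put $\theta:=q^\beta/\bigl(\ee(d-1)h\bigr)$. For every finite subgraph $\Lambda$ of
$G$ and every vertex $x$ of $\Lambda$, the $\RC^\Lambda_{p,q}$-expectation of
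$\theta^{N_x}$ is at most $2^dq$.
\end{lem}

\begin{proof}
Let $C$ be the cluster of $x$, viewed as a graph. Let $H$ be a connected subgraph
of $\Lambda$ containing $x$, with vertex set $K$ and $n$ edges. On the event
$\{C=H\}$, closing the edges of $H$ is an injective map that multiplies
probabilities by $h^{-n}q^{|K|-1}$. Together with \eqref{eq:beta}, this gives
\[
\theta^n\,\RC^\Lambda_{p,q}(C=H)\le(\theta h)^nq^{1-|K|}
\le q\bigl(\ee(d-1)\bigr)^{-n}.
\]
At most $d|K|-2n\le(d-2)n+d$ other edges meet $K$. So for independent bond
percolation $\mathbf P_t$ on $G$ with parameter $t:=1/(d-1)$,
\[
\mathbf P_t(C=H)\ge t^n(1-t)^{(d-2)n+d}\ge2^{-d}\bigl(\ee(d-1)\bigr)^{-n}.
\]
Thus $\theta^n\,\RC^\Lambda_{p,q}(C=H)\le2^dq\,\mathbf P_t(C=H)$. Now sum over $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Here $\theta>1$. The event $\{N_x\ge n\}$ depends on finitely many edges, so
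Markov's inequality and weak convergence give
$\FRC_{p,q}(N_x\ge n)\le2^dq\,\theta^{-n}$ for all $x$ and $n$.
\end{proof}

The wired measure is handled by the same bound on the dual graph.

\begin{prop}\label{prop:wired}
If $G$ is nonamenable and $h(p)>\ee(d^\dagger-1)\,q^{1-\beta^\dagger}$, then
$\WRC_{p,q}$-a.s.\ there is exactly one infinite cluster.
\end{prop}

To return from $G^\dagger$ to $G$ we use a deterministic fact.

\begin{lem}\label{lem:parity}
If all clusters of $\xi^\dagger$ are finite and only finitely many cycles of
$\xi^\dagger$ surround $o$, then $\xi$ has exactly one infinite cluster.
\end{lem}

\begin{proof}
Let $A\subset V$ be a union of clusters of $\xi$. The edges dual to $\bde A$ lie in
$\xi^\dagger$, and they have even degree at each vertex of $G^\dagger$, as one sees
by walking around the corresponding face. Since the clusters of $\xi^\dagger$ are
finite, these edges split into edge-disjoint cycles. A path from $x\in A$ to
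$y\notin A$ uses an odd number of edges of $\bde A$, so it crosses one of the
cycles an odd number of times. That cycle surrounds exactly one of $x$ and $y$.

A surrounded vertex has a finite cluster. Taking $A$ to be the cluster of $x$, we
see that two distinct clusters cannot both be infinite.

Suppose that none is infinite. Let $A$ be the union of the clusters that meet a
ball $B$ about $o$. Then $A$ is finite, so we may take $x=o$ and $y\notin A$ outside
all the cycles. One of the cycles then surrounds $o$. It crosses no edge of
$E(B)$, so it surrounds all of $B$. As $B$ is arbitrary, infinitely many cycles of
$\xi^\dagger$ surround $o$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wired}]
The hypothesis says that
$\theta:=q^{\beta^\dagger}/\bigl(\ee(d^\dagger-1)h(p^\dagger)\bigr)>1$. Apply
Lemma \ref{lem:dual}, then Lemma \ref{lem:moment} on $G^\dagger$, and pass to the
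limit as before. For every $z\in V^\dagger$ and $r\ge0$, we get
\begin{equation}\label{eq:tail}
\WRC_{p,q}\bigl(\text{the cluster of $z$ in $\xi^\dagger$ has at least $r$ edges}
\bigr)\le2^{d^\dagger}q\,\theta^{-r}.
\end{equation}
In particular, all clusters of $\xi^\dagger$ are a.s.\ finite.

Let $e_1,e_2,\ldots$ be the edges of a fixed infinite self-avoiding path from $o$
in $G$. Suppose that a cycle of $\xi^\dagger$ surrounds $o$, and let $K\subset V$ be
the set of vertices inside it. The path first leaves $K$ by an edge $e_j$ with
$j\le|K|$. The cycle contains $e_j^\dagger$ and has at least
$|\bde K|\ge\iota_E(G)\,j$ edges. By \eqref{eq:tail} and the Borel--Cantelli lemma,
a.s.\ there are only finitely many $j$ for which $e_j^\dagger$ lies in a cluster of
$\xi^\dagger$ with at least $\iota_E(G)\,j$ edges. These clusters, being finite,
contain finitely many cycles. So Lemma \ref{lem:parity} applies.
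\end{proof}

It remains to see when the ranges in the two propositions overlap.

\begin{thm}\label{thm:sep}
Let $G$ be a nonamenable planar regular graph with regular dual, the degrees being
$d$ and $d^\dagger$. Then $\pcf(q)>\puw(q)$ whenever
\begin{equation}\label{eq:threshold}
\log q>\frac{\bigl(2+\log((d-1)(d^\dagger-1))\bigr)\,(dd^\dagger-d-d^\dagger)}
{\sqrt{(d-2)(d^\dagger-2)(dd^\dagger-2d-2d^\dagger)}}\,.
\end{equation}
\end{thm}

\begin{proof}
By Propositions \ref{prop:free} and \ref{prop:wired}, it suffices that
$\ee(d^\dagger-1)q^{1-\beta^\dagger}<q^\beta/\bigl(\ee(d-1)\bigr)$, that is,
\begin{equation}\label{eq:overlap}
(\beta+\beta^\dagger-1)\log q>2+\log\bigl((d-1)(d^\dagger-1)\bigr).
\end{equation}
Put $s:=\sqrt{1-\kappa}$, $\lambda:=(d-2)(1-s)/2$ and
$\lambda^\dagger:=(d^\dagger-2)(1-s)/2$. Theorem \ref{thm:iso} gives $s>0$,
$\beta=1/(1+\lambda)$ and $\beta^\dagger=1/(1+\lambda^\dagger)$. Since
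$(1+s)\lambda\lambda^\dagger=1-s$ and
$(1+s)(\lambda+\lambda^\dagger)=\kappa(d+d^\dagger-4)/2$, we have
\begin{align*}
\beta+\beta^\dagger-1
&=\frac{1-\lambda\lambda^\dagger}{(1+\lambda)(1+\lambda^\dagger)}
=\frac{s}{1+\kappa(d+d^\dagger-4)/4}\\
&=\frac{\sqrt{(d-2)(d^\dagger-2)(dd^\dagger-2d-2d^\dagger)}}
{dd^\dagger-d-d^\dagger}\,.
\end{align*}
So \eqref{eq:overlap} is the same as \eqref{eq:threshold}.
\end{proof}

\begin{rmk}\label{rmk:log}
In the arXiv text of \cite[Theorem 4.11]{HJL}, the left side of
\eqref{eq:threshold} is printed as $q$ instead of $\log q$. The proof given there
establishes exactly \eqref{eq:threshold}, and the version without the logarithm
is false. Indeed, for $d=d^\dagger=6$ the right side is
$\sqrt3\,(2+\log25)<9.1$, whereas \cite[Proposition 4.13]{HJL} gives
$\pcf(q)<\puw(q)$ for all $q<dd^\dagger-2d-2d^\dagger=12$.
\end{rmk}

\end{document}
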